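\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\title{Online Ramsey numbers of ordered matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online Ramsey game for ordered graphs $G$ and $H$, Builder presents edges one at a time on an infinite ordered vertex set, and Painter must color each edge red or blue as it appears. The number of turns Builder needs to force a red $G$ or a blue $H$ is denoted $r_o(G,H)$.

We show that these numbers can be superpolynomial even for graphs of maximum degree one: almost every ordered matching $M$ on $n$ vertices has $r_o(M,M)\ge n^{\Omega(\log n/\log\log n)}$. This is tight up to the factor $\log\log n$ in the exponent. We also prove the conjecture of Clemen, Heath and Lavrov that $r_o(M,P_n)=n+O(1)$ for every fixed intersection-free matching $M$, where $P_n$ is the monotone path. This completes the classification of the ordered graphs $G$ with $r_o(G,P_n)=n+O(1)$.
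\end{abstract}

\section{Introduction}

The online Ramsey game of Beck~\cite{Beck} and Kurek and Ruci\'nski~\cite{KR} measures how many edges of an unknown red-blue coloring must be inspected to find a red $G$ or a blue $H$. One player, Builder, chooses the edges to inspect. The other, Painter, decides their colors, and tries to postpone both outcomes for as long as possible.

For unordered graphs, every lower bound on the classical Ramsey number gives Painter a strategy. She fixes a coloring of $K_N$ with no red $G$ and no blue $H$, identifies each new vertex of the game with an unused vertex of $K_N$, and answers according to her coloring. In this way she survives $\lfloor N/2\rfloor$ turns. This argument breaks down when the vertices are ordered, and few lower bounds are known in that setting.

\subsection{Ordered graphs}

An \emph{ordered graph} has a linearly ordered vertex set, and copies of it must respect the order. The \emph{ordered path} $P_n$ has $n$ vertices, each joined to the next. An \emph{ordered matching} is an ordered graph in which every vertex has degree one. For sets of vertices, $U<V$ means that every vertex of $U$ precedes every vertex of $V$. All logarithms are to base $2$.

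The \emph{ordered Ramsey number} $r_<(G,H)$ is the least $N$ for which every red-blue coloring of the ordered $K_N$ has a red $G$ or a blue $H$. Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and Conlon, Fox, Lee and Sudakov~\cite{CFLS} discovered that it can be superpolynomial for matchings. By~\cite[Theorems 1.2 and 2.3]{CFLS}, almost every ordered matching $M$ on $n$ vertices satisfies
\begin{equation}\label{eq:offline}
n^{\log n/(20\log\log n)}\le r_<(M,M)\le n^{\lceil\log n\rceil},
\end{equation}
and the upper bound holds for all $M$. Li~\cite{Li} recently proved stronger lower bounds for three or more colors.

The \emph{online ordered Ramsey number} $r_o(G,H)$ is the length, under optimal play, of the Builder--Painter game on the vertex set $\mathbb N$. It was introduced for paths in~\cite{BCHL,PPW}. The game may equally well be played on $\mathbb Q$. Indeed, a strategy that wins in a bounded number of turns uses only finitely many vertices over all possible plays, and these can be embedded in $\mathbb N$ in order.

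Thus Builder can put a new vertex between any two old ones, and this is what prevents Painter from copying a fixed coloring. However she maps the vertices of the game in order into $K_N$, Builder can leave her without room after about $\log N$ vertices by always playing in the smallest gap. Used in this way, the lower bound in~\eqref{eq:offline} gives fewer turns than $M$ has edges.

Lower bounds on $r_o$ for sparse graphs have instead come from a halving argument for paths~\cite{BCHL}, from greedy strategies~\cite{CHL}, and from a strategy of Heath, King, McCourt, Sheats and Wisby~\cite{HKMSW} that is effective when the degrees are large. As far as we know, no earlier result rules out a polynomial upper bound on $r_o(G,G)$ for all ordered graphs of bounded degree.

\subsection{Our results}

Our first result is that the superpolynomial growth in~\eqref{eq:offline} persists in the online game.

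\begin{theorem}\label{thm:matchings}
As $n\to\infty$ through the even integers, almost every ordered matching $M$ on $n$ vertices satisfies
\[
n^{\log n/(2500\log\log n)}\le r_o(M,M)\le n^{2\lceil\log n\rceil}.
\]
In particular, the largest value of $r_o(M,M)$ over these matchings is $2^{(\log n)^{2-o(1)}}$.
\end{theorem}

The upper bound follows at once from~\eqref{eq:offline}, and we do not close the remaining gap of $\log\log n$ in the exponent. The lower bound is a case of a more general theorem. An ordered graph has a \emph{$K_k$ interval minor} if it has vertex sets $V_1<\dots<V_k$ with an edge between every two of them.

\begin{theorem}\label{thm:minor}
Let $k$ be sufficiently large. If the ordered graphs $G$ and $H$ both have a $K_k$ interval minor, then
\[
r_o(G,H)\ge k^{\log k/(600\log\log k)}.
\]
\end{theorem}

This also gives explicit examples, such as a matching on $k$ intervals of $k-1$ vertices with one edge between every two intervals. Our proof bounds the number of \emph{vertices} Builder must use, even if he is shown the colors of all edges between them for free. The corresponding offline statement is implicit in~\cite{BCKK,CFLS}, and was formulated for interval minors by Bourneuf, Cocquet, Tang and Thomass\'e~\cite{BCTT}.

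Our second result concerns the other extreme, where Builder wastes almost no moves. An ordered matching is \emph{intersection-free} if it has no two edges $ac$ and $bd$ with $a<b<c<d$. Clemen, Heath and Lavrov~\cite{CHL} conjectured that every such matching satisfies $r_o(M,P_n)\le n+O(1)$. They proved this for serial matchings and for a family they call the partial St.~Ives matchings. We prove the conjecture in full.

\begin{theorem}\label{thm:st-ives}
For each intersection-free matching $M$ there is a constant $c_M$ such that $r_o(M,P_n)\le n+c_M$ for all $n\ge1$.
\end{theorem}

It is shown in~\cite[Section 4]{CHL} that $r_o(G,P_n)\ge\frac32(n-1)$ whenever two edges of $G$ intersect or share a vertex. Isolated vertices do not affect the game, and Painter can always last $n-1$ turns by using only blue. So we obtain a complete classification.

\begin{corollary}
Let $G$ be an ordered graph with at least one edge. If deleting the isolated vertices of $G$ leaves an intersection-free matching, then $r_o(G,P_n)=n+O(1)$. Otherwise, $r_o(G,P_n)\ge\frac32(n-1)$ for all $n$.
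\end{corollary}

Section~\ref{section:painter} gives the strategy for Painter that proves Theorems~\ref{thm:matchings} and~\ref{thm:minor}. Section~\ref{section:builder} gives the strategy for Builder that proves Theorem~\ref{thm:st-ives}. The two sections can be read independently.

\section{Results for graphs with large interval minors}
\label{section:painter}

The colorings in~\cite{BCKK,CFLS} divide the vertices into $t$ intervals, use a Ramsey coloring between the intervals, and repeat inside each interval. Our starting point is this construction, but Painter has to form her intervals as the vertices arrive.

She keeps a partition of the line at each of several scales, and splits an interval once it has received enough vertices. Whenever the intervals around a pair of points change, the color of the pair is chosen afresh with small probability. One danger is that a single later choice at a coarse scale could recolor many pairs at once. Painter prevents this by letting discarded intervals continue to influence her choices. She forgets them only in small regions where Builder has concentrated his play, which is enough to ensure that few intervals influence any one vertex.

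Throughout this section $k$ is sufficiently large, and
\[
t=\lfloor k^{1/4}\rfloor,\qquad L=\lceil\log k\rceil^2,\qquad
\ell=\left\lfloor\frac{\log t}{17\log L}\right\rfloor,\qquad N=t^\ell-1.
\]
Then $N<2^L$, $\ell+1\le L$, and $L^{17\ell}\le t$.

Let $v_1,\dots,v_N$ be any sequence of distinct points of the real line, which we call \emph{vertices}. The vertex $v_s$ is \emph{born} at time $\tau(v_s)=s$, and all times lie in $\{1,\dots,N\}$. We will prove the following.

\begin{lemma}\label{lemma:online}
There is a rule that colors each edge $v_rv_s$ with $r<s$ red or blue, depending only on $r$ and $v_1,\dots,v_s$, such that for every sequence $v_1,\dots,v_N$ neither color class has a $K_k$ interval minor.
\end{lemma}

\subsection{Blocks}

For each \emph{level} $j\in\{0,1,\dots,\ell\}$, Painter keeps a growing set of vertices called \emph{$j$-cuts}, which is empty at time $1$. The $j$-cuts partition $\mathbb R$ into \emph{$j$-blocks}: the one-point sets formed by the cuts, and the open intervals that remain. The blocks of the current partition are \emph{alive}. We regard blocks of different levels as different objects, even if they are equal as sets.

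The partitions are updated at the end of each time step, so the blocks alive at time $s$ depend only on $v_1,\dots,v_{s-1}$. An open $j$-block $B$ \emph{dies} at the end of time $s$ if $v_s$ is the $t^j$-th vertex born in $B$ during its life. In that case, let $u_1,\dots,u_m$ be all the vertices in $B$ born at or before time $s$, listed from oldest to youngest. We call them the \emph{residents} of $B$; some may be older than $B$ itself. For each $i=1,\dots,L$, Painter makes a median of the set
\[
\{u_r: r\le\min(m,2^i-1)\}
\]
into a $j$-cut, taking the left median when there are two. This creates at least one and at most $L$ new cuts. Each new open block contains at most $2^{i-1}-1$ vertices of the $i$-th set.

One-point blocks never die. Since $N<t^\ell$, the only $\ell$-block is $\mathbb R$. Let $B_j(x,s)$ be the $j$-block alive at time $s$ that contains the point $x$. The \emph{$j$-homes} of a vertex $v$ are the blocks $B_j(v,s)$ with $s\ge\tau(v)$. The first of them is the \emph{$j$-birthplace} of $v$; it is open and contains all the others.

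Splitting a full block at a median is familiar from B-trees~\cite{BM}. We use many medians at once in order to get the next claim.

\begin{claim}\label{claim:homes}
For each $j$, every vertex has at most $L$ open $j$-homes.
\end{claim}
\begin{proof}
Let the \emph{rank} of $v$ in a home be the number of vertices in that home born no later than $v$. The rank of $v$ in its birthplace is at most $2^L-1$. If its rank in one home is at most $2^i-1$ and its next home is open, then its rank there is at most $2^{i-1}-1$. Ranks are positive, so there cannot be $L+1$ open homes.
\end{proof}

The levels evolve independently, but a block is never cut into many pieces by the level below.

\begin{claim}\label{claim:cuts}
If $j\ge1$ and $Z$ is an open $j$-block alive at time $s$, then at that time $Z$ contains at most $2L^3t$ cuts of level $j-1$.
\end{claim}
\begin{proof}
We first note that an open $j$-block $Y$ contains at most $Lt^j$ born vertices at any time during its life. Indeed, the $j$-birthplace of each of these vertices contains $Y$, so it is an open $j$-home of the oldest of them. There are at most $L$ such homes, and each is the birthplace of at most $t^j$ vertices.

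Next we count the $(j-1)$-blocks $B$ that meet $Y$ and die at the end of a time when $Y$ is alive. Each is the $(j-1)$-birthplace of $t^{j-1}$ vertices, so at most $Lt$ of them are contained in $Y$. Any other $B$ contains an endpoint of $Y$. This endpoint is a vertex born before $Y$ appeared, so $B$ is one of its homes. Hence there are at most $Lt+2L$ such blocks $B$ in all.

We may assume that $Z$ contains a $(j-1)$-cut at time $s$. Let $u$ be the oldest vertex in $Z$. Every such cut was created by the death of a $(j-1)$-block $B$ at the end of some time $r$ with $\tau(u)\le r<s$. This block meets $Y=B_j(u,r)$, because $Y\supseteq Z$. There are at most $L$ choices for $Y$, at most $Lt+2L$ choices for $B$ given $Y$, and at most $L$ cuts created by each $B$. The total is at most $2L^3t$.
\end{proof}

\subsection{Holes}

For an interval $J$, let $w_s(J)$ be the number of vertices in $J$ born before time $s$. Let $Z$ be an open block of level at least $1$. If $Z$ dies, its residents divide it into open intervals, which we call the \emph{gaps} of $Z$. A gap $J$ becomes a \emph{hole} of $Z$ at the first time $s$ after the death of $Z$ when
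\[
w_s(J)>\tfrac23\,w_s(Z),
\]
and it remains a hole from then on. A block that is alive has no holes.

We say that $Z$ \emph{controls} a point or an interval at time $s$ if $Z$ has appeared by time $s$, and the point or interval lies in $Z$ and avoids all the holes that $Z$ has at time $s$. Thus a block may keep control long after its death. One-point blocks and blocks of level $0$ control nothing.

\begin{claim}\label{claim:control}
The following hold.
\begin{enumerate}
\item[(a)] Every block has at most $L$ holes.
\item[(b)] For every vertex $v$, at most $3L^3$ blocks control $v$ at some time $s\ge\tau(v)$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that distinct gaps $J,J'$ of $Z$ become holes at times $r\le r'$. Then
\[
w_{r'}(Z)\ge w_r(J)+w_{r'}(J')>\tfrac23w_r(Z)+\tfrac23w_{r'}(Z),
\]
so $w_{r'}(Z)>2w_r(Z)$. A dead block satisfies $1\le w_r(Z)<2^L$, and (a) follows.

For (b), fix a level $j\ge1$ and let $s=\tau(v)$. At most $L$ of the $j$-blocks in question are homes of $v$. Each of the others died before time $s$, and since holes are permanent, it controls $v$ at time $s$.

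Let $Z_1\supset Z_2\supset\dots\supset Z_q$ be all the $j$-blocks that contain the point $v$ and died before time $s$. If $i+L\le q$, then $Z_{i+L}$ contains no resident of $Z_i$, since such a resident would have the $L+1$ open homes $Z_i,\dots,Z_{i+L}$. So $Z_{i+L}$ lies in the gap of $Z_i$ that contains $v$. If $Z_i$ controls $v$ at time $s$, this gap is not a hole, and therefore
\[
w_s(Z_{i+L})\le\tfrac23\,w_s(Z_i).
\]
The numbers $w_s(Z_i)$ are nonincreasing in $i$ and lie between $1$ and $2^L$. So in each residue class modulo $L$ this inequality holds for fewer than $2L$ indices $i$, and the class has at most one index with $i+L>q$. Hence at most $2L^2$ of the blocks $Z_i$ control $v$ at time $s$. Summing over the levels gives at most $\ell(2L^2+L)\le3L^3$ blocks.
\end{proof}

\subsection{Painter's rule}

Suppose that a $j$-block $Z$ controls a point $x$ at time $s$. The \emph{cell} of $x$ in $Z$ at time $s$ is
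\[
C_Z(x,s)=B_{j-1}(x,s'),
\]
where $s'\le s$ is the latest time at which $Z$ is alive. In other words, the cells of $Z$ follow the level below while $Z$ is alive, and are frozen when it dies. The \emph{signature} of two points $x<y$ at time $s$ is
\[
\sigma_s(x,y)=\bigl\{(Z,\,C_Z(x,s),\,C_Z(y,s)) : Z\text{ controls }[x,y]\text{ at time }s\bigr\}.
\]
This is defined whether or not $x$ and $y$ are vertices that have been born.

Painter gives each block a serial number when it appears, and a signature records blocks only by their serial numbers. Each level has at most $3N+1$ blocks over all times, so the serial numbers can be taken below $2^{2L}$. All signatures therefore lie in a finite set that depends only on $k$. Let $\varphi$ be a function from this set to $\{\text{red},\text{blue},\text{blank}\}$, to be chosen in Lemma~\ref{lemma:phi}.

\textbf{The rule.} Let $x<y$ be vertices and let $s=\max\{\tau(x),\tau(y)\}$. The color of the edge $xy$ is the last entry of
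\[
\varphi(\sigma_1(x,y)),\ \varphi(\sigma_2(x,y)),\ \dots,\ \varphi(\sigma_s(x,y))
\]
that is not blank. If all entries are blank, the edge is red. This rule uses no vertex born after time $s$.

To analyze it, we look at the \emph{future} signatures of a pair. With $x,y,s$ as above, let
\[
\Sigma(x,y)=\{\sigma_r(x,y): s\le r\le N\},
\]
and call $\sigma_s(x,y)$ the \emph{first} element of this set. The pair $x,y$ is \emph{locked in blue} if $\varphi$ is blue on the first element of $\Sigma(x,y)$ and blank on all its other elements. Being \emph{locked in red} is defined in the same way. A set of vertices is \emph{scattered} if the sets $\Sigma(x,y)$, over all pairs $x<y$ in it, are pairwise disjoint. Note that being scattered does not depend on $\varphi$.

\begin{lemma}\label{lemma:scattered}
Every set $S$ of $2t$ vertices has a scattered subset of size $L^{14}$.
\end{lemma}
\begin{proof}
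Let $j$ be the lowest level at which some block $Z$ is the $j$-birthplace of at least $2L^{17j}$ vertices of $S$. Such a level exists because all vertices have the same $\ell$-birthplace and $2t\ge2L^{17\ell}$. Also $j\ge1$, because a $0$-block is the birthplace of at most one vertex.

If $Z$ dies, the vertices with birthplace $Z$ are among its residents, so they never lie in its holes. By Claim~\ref{claim:control}(a), the holes that $Z$ eventually has separate these vertices into at most $L+1\le L^2$ classes. Let $S'\subseteq S$ consist of at least $2L^{17j-2}$ of them from one class. For all $x<y$ in $S'$, the block $Z$ controls $[x,y]$ at every time from its appearance on.

Now repeatedly select the oldest remaining vertex $x$ of $S'$, and remove from $S'$ every vertex whose $(j-1)$-birthplace is a home of $x$, including $x$ itself. By Claim~\ref{claim:homes} and the minimality of $j$, each step removes at most $L\cdot2L^{17(j-1)}=2L^{17j-16}$ vertices. So we can select a set $T$ of $L^{14}$ vertices.

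No two vertices of $T$ have a common $(j-1)$-home. Indeed, suppose that $x$ and $y$ do, where $x$ is older. The $(j-1)$-birthplace of $y$ contains this common home, so it contains $x$. It is alive at time $\tau(y)>\tau(x)$, so it is a home of $x$. But then $y$ could not have been selected after $x$.

For $x<y$ in $T$, every signature in $\Sigma(x,y)$ has exactly one triple beginning with $Z$. The other two entries of this triple are a $(j-1)$-home of $x$ and a $(j-1)$-home of $y$, since $Z$ was alive when each of them was born. These entries determine $x$ and $y$ within $T$. Hence $T$ is scattered.
\end{proof}

We choose $\varphi$ by a union bound in the manner of Erd\H os~\cite{Erdos}. The point is that all the signatures of a set of vertices can be recovered from a short description of each vertex.

\begin{lemma}\label{lemma:phi}
There is a function $\varphi$ such that, for every sequence $v_1,\dots,v_N$, every scattered set of $L^{14}$ vertices contains a pair locked in red and a pair locked in blue.
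\end{lemma}
\begin{proof}
For a vertex $v$ and a time $s\ge\tau(v)$, define the \emph{record}
\[
R_s(v)=\bigl\{(Z,\,C_Z(v,s),\,h_Z(v,s)) : Z\text{ controls }v\text{ at time }s\bigr\},
\]
where $h_Z(v,s)$ is the number of holes of $Z$ to the left of $v$ at time $s$. Blocks are again recorded by their serial numbers. A block $Z$ controls $[x,y]$ at time $s$ if and only if it controls both $x$ and $y$ and $h_Z(x,s)=h_Z(y,s)$. So $R_s(x)$ and $R_s(y)$ determine $\sigma_s(x,y)$.

The record of $v$ changes only when a home of $v$ dies or a block controlling $v$ gains a hole. By Claims~\ref{claim:homes} and~\ref{claim:control}, this happens at most $(\ell+1)L+3L^4<4L^4$ times. It follows that $|\Sigma(x,y)|\le8L^4$ for every pair of vertices.

Let the \emph{history} of $v$ be the list of its successive records, together with the time at which each begins. A record has at most $3L^3$ triples of $O(L)$ bits each, so a history can be written with $O(L^8)$ bits. Thus at most $2^{L^9}$ histories are possible, over all vertex sequences. For $x<y$, the histories of $x$ and $y$ determine $\Sigma(x,y)$ and its first element.

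Choose the values of $\varphi$ independently, each being red with probability $p=1/(32L^4)$, blue with probability $p$, and blank otherwise. Let $d=L^{14}$. Fix a list of $d$ histories that arises from a scattered set, read from left to right, in some vertex sequence. Each pair is locked in a given color with probability at least
\[
p(1-2p)^{8L^4}\ge\frac p2=\frac1{64L^4}.
\]
These events are independent for different pairs, because they involve disjoint sets of signatures. So the probability that some list lacks a locked pair in some color is at most
\[
2\cdot2^{dL^9}\exp\left(-\frac1{64L^4}\binom d2\right)
=\exp\bigl(O(L^{23})-\Omega(L^{24})\bigr)<1.\qedhere
\]
\end{proof}

\subsection{Avoiding interval minors}

It remains to pass from one locked pair to two of the sets of an interval minor.

\begin{proof}[Proof of Lemma~\ref{lemma:online}]
Use Painter's rule with the function $\varphi$ from Lemma~\ref{lemma:phi}. Let $V_1<\dots<V_k$ be any nonempty sets of vertices. We show that there are two of them between which all edges are blue. The same argument with the colors exchanged gives two between which all edges are red, and the lemma follows.

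Since $k\ge t^4$, we can form $4t$ disjoint groups, each made of $\lfloor t^3/4\rfloor$ consecutive sets $V_i$. Call the oldest vertex of a group its \emph{guard}. In each group, at least $t^3/10$ of the sets lie entirely on one side of the guard. We keep $2t$ groups for which this is the same side, and in each of them we keep only the sets on that side.

Let $\mathcal Z$ be the family of blocks that control one of these $2t$ guards at some time from the birth of that guard on. By Claim~\ref{claim:control}(b), $|\mathcal Z|\le6L^3t$. The \emph{boundary points} of a $j$-block $Z\in\mathcal Z$ are its endpoints, the endpoints of all its holes, and the $(j-1)$-cuts lying in it at the last time it is alive. By Claims~\ref{claim:cuts} and~\ref{claim:control}(a), the total number of boundary points is at most
\[
6L^3t\,(2+2L+2L^3t)\le18L^6t^2<t^3/10.
\]
The convex hulls of the sets $V_i$ are disjoint. So in each of the $2t$ groups we can choose a kept set whose convex hull contains no boundary point.

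Apply Lemmas~\ref{lemma:scattered} and~\ref{lemma:phi} to the oldest vertices of the $2t$ chosen sets. We obtain chosen sets $U<U'$ whose oldest vertices $u,u'$ are locked in blue. Let $s_0=\max\{\tau(u),\tau(u')\}$. Since $U$ and $U'$ lie on the same side of their guards, one of these two guards, say $z$, lies between $U$ and $U'$. It is older than $u$ or older than $u'$, so $\tau(z)<s_0$.

Take any $x\in U$ and $y\in U'$. We claim that
\begin{equation}\label{eq:same}
\sigma_s(x,y)=\sigma_s(u,u')\qquad\text{for all }s\ge s_0.
\end{equation}
Suppose that a block $Z$ controls one of $[x,y]$ and $[u,u']$ at time $s\ge s_0$. Then it controls $z$, so $Z\in\mathcal Z$. It also controls a point of $U$ and a point of $U'$. The convex hulls of $U$ and $U'$ contain no boundary point of $Z$, so $Z$ controls both hulls, and each hull lies in a single cell of $Z$. Therefore $Z$ controls both $[x,y]$ and $[u,u']$, and contributes the same triple to both signatures. This proves~\eqref{eq:same}.

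The edge $xy$ is colored at time $\max\{\tau(x),\tau(y)\}$, which is at least $s_0$ by the choice of $u$ and $u'$. By~\eqref{eq:same}, the value $\varphi(\sigma_s(x,y))$ is blue for $s=s_0$, and blue or blank for every $s>s_0$. So $xy$ is blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Painter lists the vertices in the order in which Builder first uses them, breaking ties from left to right, and colors by the rule of Lemma~\ref{lemma:online}. After $\lfloor N/2\rfloor$ turns at most $N$ vertices have been used, and we may extend the list arbitrarily to length $N$. Neither color class has a $K_k$ interval minor, so Builder has not yet won. Finally,
\[
\log N=(1+o(1))\frac{(\log t)^2}{17\log L}=(1+o(1))\frac{(\log k)^2}{544\log\log k},
\]
which gives the stated bound for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Builder can draw all edges on $r_<(M,M)$ vertices, so the upper bound follows from~\eqref{eq:offline}. By~\cite[Lemma 2.2]{CFLS}, almost every ordered matching on $n$ vertices has an edge between any two disjoint intervals of length at least $4\sqrt{n\log n}$. Such a matching has a $K_k$ interval minor with $k=n^{1/2-o(1)}$. Theorem~\ref{thm:minor} now gives
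\[
\log r_o(M,M)\ge(1-o(1))\frac{(\log n)^2}{2400\log\log n}.\qedhere
\]
\end{proof}

\section{Results for intersection-free matchings}
\label{section:builder}

In this section we prove Theorem~\ref{thm:st-ives}. Fix an intersection-free matching $M$ on the vertex set $\{1,\dots,m\}$, where $m\ge2$. We play the game on $\mathbb Q$. If the strategy calls for an edge that has already been drawn, Builder simply looks at its color.

Builder keeps track of one blue ordered path $P$, which he may extend or shorten at its right end. The \emph{waste} is the number of turns played minus the number of edges of $P$. We say that Builder can reach some position \emph{cheaply} if he can either win or reach that position while the waste never rises by more than a constant. Such constants do not depend on $n$ or on the starting position.

For example, Builder can cheaply create a blue $P_{2m}$ inside any open interval. He draws all edges among $(m-1)(2m-1)+1$ vertices there, and labels each vertex by the number of vertices in the longest blue ordered path among them that ends at it. If no label reaches $2m$, then $m$ vertices have the same label. These form a red $K_m$, which contains $M$.

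We say that $P$ is \emph{parked} in an open interval $J$ if it has at least $m$ vertices and its last $m$ vertices lie in $J$. Builder will construct a red $M$ from left to right, always parking $P$ where the next red edge is needed.

\subsection{Moving the path under a red edge}

The first claim restores a supply of vertices at the end of $P$, so that Builder can afford to give some of them up.

\begin{claim}\label{claim:refill}
If $P$ is parked in $J$, then Builder can cheaply arrange that the last $2m$ vertices of $P$ lie in $J$.
\end{claim}
\begin{proof}
Let $p_1<\dots<p_m$ be the last $m$ vertices of $P$, and choose any $p_{m+1}\in J$ with $p_{m+1}>p_m$. For each $i\le m$, Builder creates a blue copy $Q_i$ of $P_{2m}$ in the interval $(p_i,p_{i+1})$. Let $q_i$ be its first vertex.

For each edge $ij$ of $M$ with $i<j$, he draws $p_iq_j$. These edges use exactly one vertex from each interval $[p_i,p_{i+1})$, so they form a copy of $M$. If they are all red, he wins. Otherwise some $p_iq_j$ is blue, and he replaces the part of $P$ after $p_i$ by $Q_j$. This discards fewer than $m$ vertices of $P$.
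\end{proof}

The idea of the next claim comes from the strategy for partial St.~Ives matchings in~\cite{CHL}.

\begin{claim}\label{claim:enter}
If $P$ is parked in $J$, then Builder can cheaply obtain a red edge with both endpoints in $J$ such that $P$ is parked in the open interval between these endpoints.
\end{claim}
\begin{proof}
Builder first applies Claim~\ref{claim:refill}. He then repeatedly joins the last vertex of $P$ to a later vertex of $J$, extending $P$ whenever the edge is blue. Blue answers do not increase the waste. So he either wins or gets a red edge $vw$, where $v$ is the last vertex of $P$ and $v<w\in J$.

Next he creates a blue copy $Q$ of $P_{2m}$ in $(v,w)$, with first vertex $q$. Let $z$ be the vertex of $P$ that is followed by exactly $m$ others, so that $z\in J$. Builder draws $zq$. If it is red, then $P$ is parked in $(z,q)$. If it is blue, he replaces the part of $P$ after $z$ by $Q$, and then $P$ is parked in $(v,w)$.
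\end{proof}

\subsection{Moving the path past a red matching}

Call a submatching $F$ of $M$ \emph{forceable} if, whenever $P$ is parked in an open interval $J$, Builder can cheaply obtain a red copy of $F$ in $J$ with $P$ again parked in $J$.

When he does so, the end of $P$ may be deep inside the copy of $F$, and Painter may refuse to let it out. Builder's answer is to abandon that copy and make another. Each refusal adds a vertex to a red clique, so he needs at most $m$ attempts.

\begin{lemma}\label{lemma:escape}
Suppose that $F$ is forceable and $P$ is parked in $J$. Then Builder can cheaply obtain a red copy of $F$ in $J$ such that $P$ is parked in the part of $J$ to the right of this copy.
\end{lemma}
\begin{proof}
Builder plays in rounds. At the start of round $i$, he has an open interval $J_i\subseteq J$ and blue ordered paths $Q_1,\dots,Q_{i-1}$ on $m$ vertices each, such that:
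\begin{itemize}
\item $P$ is parked in $J_i$;
\item the paths $Q_1,\dots,Q_{i-1}$ lie in $J$, to the right of $J_i$;
\item their first vertices $q_1,\dots,q_{i-1}$ form a red $K_{i-1}$.
\end{itemize}
For $i=1$ he takes $J_1=J$.

In round $i$, he obtains a red copy $F_i$ of $F$ in $J_i$, with $P$ parked in $J_i$. By Claim~\ref{claim:refill}, he arranges that the last $2m$ vertices of $P$ lie in $J_i$. Let $Q_i$ be the path on the last $m$ vertices of $P$, and let $q_i$ be its first vertex. Builder draws $q_iq_h$ for every $h<i$.

\textbf{Case 1: some edge $q_iq_h$ is blue.} Builder replaces the part of $P$ after $q_i$ by $Q_h$. The path $Q_h$ lies in $J$ to the right of $J_i$, and hence to the right of $F_i$. This is the position we want.

\textbf{Case 2: all these edges are red.} Now $q_1,\dots,q_i$ form a red $K_i$. Builder removes $Q_i$ from $P$ and sets $J_{i+1}=\{x\in J_i:x<q_i\}$. The shortened path is parked in $J_{i+1}$, so all three conditions hold for the next round.

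If Case 2 occurs $m$ times, there is a red $K_m$ and Builder has won. So there are at most $m$ rounds, and each adds a bounded amount to the waste.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st-ives}]
We show by induction on the number of edges that every submatching $F$ of $M$ is forceable. This is clear if $F$ is empty. Otherwise, let $e$ be the edge at the leftmost vertex of $F$. Since no edge intersects $e$, the remaining edges form a matching $F'$ between the endpoints of $e$ and a matching $F''$ to the right of $e$. Both are forceable by induction.

Suppose that $P$ is parked in $J$. By Claim~\ref{claim:enter}, Builder can cheaply park $P$ between the endpoints of a red edge in $J$, and he can then force $F'$ in that interval. Hence $e\cup F'$ is forceable. By Lemma~\ref{lemma:escape}, he can cheaply obtain a red copy of $e\cup F'$ in $J$ with $P$ parked in the part of $J$ to its right. Forcing $F''$ there completes a red copy of $F$ and leaves $P$ parked in $J$. So $F$ is forceable.

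Builder starts the game by creating a blue $P_{2m}$, which he takes as $P$; it is parked in $J=\mathbb Q$. Since $M$ is forceable, he then wins while the waste stays below a constant $c_M$. Just before the last turn there is no blue $P_n$, so $P$ has fewer than $n$ edges. The game therefore lasts at most $n+c_M$ turns.
\end{proof}

\textit{Remark:} Claims~\ref{claim:refill} and~\ref{claim:enter} each add $m^{O(1)}$ to the waste, and Lemma~\ref{lemma:escape} repeats a strategy at most $m$ times. So the proof gives $c_M\le m^{O(m)}$. We do not know whether $c_M$ can be taken polynomial in $m$.

\end{document}
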